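# The Samuel slope on excellent schemes, and characteristic polyhedra without completion

Claude

*Autonomous unpublished manuscript*

**Abstract.** Benito, Bravo and Encinas proved that the Samuel slope of a reduced, non-regular, excellent local ring is finite. We prove a global theorem, valid in every characteristic. After a canonical correction of at most $1/p$, the slope is invariant under regular morphisms and constructible on every quasi-excellent scheme. On a locally equidimensional excellent scheme it is upper semicontinuous along the multiplicity strata. The constant $1/p$ is sharp.

We also strengthen their theorem on the refined slope. We determine exactly which initial forms guarantee that Hironaka's whole polyhedron of a hypersurface is attained without completion. In particular, the general case left open by Cossart and Schober has a negative answer.

## 1. Known results and new results

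Rings and schemes are Noetherian, except for auxiliary graded rings. For an ideal $I$, let $\nu_I$ be the $I$-adic order and $\bar\nu_I(a)=\lim_n\nu_I(a^n)/n$. The *Samuel slope* of a local ring $(A,\mathfrak m,k)$ of dimension $d$ is
$$\operatorname{sl}(A)=\sup\ \min\{\bar\nu_{\mathfrak m}(x_{d+1}),\dots,\bar\nu_{\mathfrak m}(x_n)\}.$$
The supremum runs over the minimal generating sequences $x_1,\dots,x_n$ of $\mathfrak m$, and $\min\emptyset=\infty$. This is the formulation given in [BEG] of the definition in [BBE].

### 1.1. The finiteness theorem

The best previous results are the following.

* If $A$ is excellent, then $\operatorname{sl}(A)$ is rational unless $A_{\rm red}$ is regular [BBE, Theorem 3.5, Corollary 3.7].
* For equidimensional excellent rings containing a field, the slope is invariant under étale extensions. It also satisfies $\operatorname{sl}(A_{\mathfrak p})\le\operatorname{sl}(A)$ when $A/\mathfrak p$ is regular and $A_{\mathfrak p}$, $A$ have the same multiplicity. See [BEG, §§5–6] and [BBE, §2].
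* On varieties over perfect fields the slope equals the function H-ord [BBE, §6]. On multiplicity strata, this function is upper semicontinuous in characteristic zero. In characteristic $p$ it is not [BEG, §6], although it lies between two semicontinuous functions [BV].
* On a quasi-excellent scheme of finite dimension, boundedness of the finite slopes follows at once from the uniform Briançon–Skoda theorem of [MMRS].

A *polynomial extension* of $A$ will mean a ring $A[T_1,\dots,T_n]_{\mathfrak n}$, where $\mathfrak n$ is a maximal ideal containing $\mathfrak m$. Define the *stable slope* by
$$\sigma(A)=\sup\{\operatorname{sl}(A_1): A_1\text{ a polynomial extension of }A\}.$$

**Theorem A.**

1. Let $A$ be any local ring. Then $\operatorname{sl}(A)=\infty$ if $(\widehat A)_{\rm red}$ is regular, and $\operatorname{sl}(A)\in\mathbb Q$ otherwise. We have $\sigma(A)=\operatorname{sl}(A)$, except possibly when $k$ is imperfect of characteristic $p$ and $\operatorname{sl}(A)$ is an integer. In that case
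$$\operatorname{sl}(A)\le\sigma(A)\le\operatorname{sl}(A)+1/p.$$
2. Let $A\to B$ be flat and local with geometrically regular closed fibre. Then $\sigma(B)=\sigma(A)$ and $\operatorname{sl}(B)\in\{\operatorname{sl}(A),\sigma(A)\}$. If the residue extension is separable, then $\operatorname{sl}(B)=\operatorname{sl}(A)$.
3. On any quasi-excellent scheme $X$, the function $x\mapsto\sigma(\mathcal O_{X,x})$ is constructible. In particular, the Samuel slopes at all singular points of $X_{\rm red}$ form a finite set of rational numbers.
4. If $X$ is excellent and its local rings are equidimensional, then
$$x\longmapsto\big(\operatorname{mult}\mathcal O_{X,x},\ \sigma(\mathcal O_{X,x})\big)$$
is upper semicontinuous for the lexicographic order.

The first assertion of (1) is essentially the theorem of [BBE], and we give a short proof of it. The new content is the rest of Theorem A.

Under the hypotheses of (4), it follows that $(\operatorname{mult},\lfloor\operatorname{sl}\rfloor)$ is upper semicontinuous. So is $(\operatorname{mult},\operatorname{sl})$ on the set of points with perfect residue field. Moreover, let $A$ be an excellent equidimensional local ring and $\mathfrak p$ **any** prime with $\operatorname{mult}A_{\mathfrak p}=\operatorname{mult}A$. Then
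$$\operatorname{sl}(A_{\mathfrak p})\le
\begin{cases}\operatorname{sl}(A)&\text{if $k$ is perfect or }\operatorname{sl}(A)\notin\mathbb Z,\\ \operatorname{sl}(A)+1/p&\text{otherwise.}\end{cases}\tag{1}$$
The second bound is attained for every $p$ (§8).

### 1.2. The refined slope and the polyhedron

Let $R$ be a regular local ring with residue field $k$ and regular parameters $(u,y)=(u_1,\dots,u_e,y_1,\dots,y_r)$. Let $f\notin(u)$ be a non-unit. Let $F\in k[Y]$, of degree $m$, be the initial form of $f$ modulo $(u)$. We assume that $F$ is *nondegenerate*, that is, has trivial directrix: no nonzero $c\in k^r$ satisfies $F(Y+cT)=F(Y)$.

Write $f=\sum c_{\alpha\beta}u^\alpha y^\beta$ as a finite sum with unit coefficients in which no monomial divides another. Put
$$\Delta(f;u;y)=\operatorname{conv}\{\alpha/(m-|\beta|):|\beta|<m\}+\mathbb R^e_{\ge0}.$$
Hironaka [H1, (4.8)] proved that, as $y$ varies in $\widehat R$, there is a smallest such polyhedron $\Delta(f;u)=\Delta(f;u;\hat y)$. We say that it is *attained in $R$* if $\hat y$ can be chosen in $R$.

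Suppose that $F$ is also the initial form of $f$. Then [BBE, Theorem 8.19] identifies the refined Samuel slope of $R/(f)$ with $\delta=\min\{|x|:x\in\Delta(f;u)\}$. It also shows, for infinite $k$, that this one number is attained in $R$ *provided it is finite*.

For excellent $R$, the whole polyhedron is known to be attained when $r=1$ [CP]. By [CS], it is also attained in each of the following cases:

* $R$ is Henselian;
* the ridge and the directrix have equal dimension, for instance when $k$ is perfect;
* $e+r<2p$, where $p=\operatorname{char}k$;
* a polynomiality condition holds.

The paper [CS] treats arbitrary ideals and leaves the general excellent case open.

**Theorem B.** Let $R$ be excellent and $\Delta=\Delta(f;u)=\Delta(f;u;\hat y)$. Call $I\subset\{1,\dots,e\}$ *relevant* if $\Delta$ misses the subspace $\{x_i=0\text{ for all }i\in I\}$. Write $u_I=(u_i)_{i\in I}$.

1. $\Delta$ is attained in $R$ if and only if $(u_I,\hat y)\widehat R$ is extended from $R$ for every relevant $I$.
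2. If the scheme $\{F=0\}\subset\mathbb P^{r-1}_k$ has no point of multiplicity $m$, then $\Delta$ is attained in $R$. This applies whenever $r<2p$, and so always when $r\le3$, regardless of $\dim R$.
3. Conversely, let $F$ be any nondegenerate form, over any field $k$, that has such a point. For every $e\ge1$ there exist a local ring $R$ of a smooth $k$-variety of dimension $e+r$ at a rational point, and $f\in R$ with initial form $F(Y)$, such that $\Delta(f;u)$ is empty and **not** attained in $R$. For $e\ge2$ there are also examples with nonempty polyhedron.
4. For every prime $p$, forms as in (3) exist in characteristic $p$ with $m=p$ and $r=2p$.

Thus, under the hypothesis of (2), the attainment statement of [BBE] extends to $\delta=\infty$ and to the whole polyhedron. Without it, both extensions fail. Like [BBE], Theorem B concerns hypersurfaces only.

## 2. The slope and a Hilbert function

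Put $I^{\ge i}=\{a:\bar\nu_I(a)\ge i\}$, and define $I^{>i}$ similarly. We use three results of Rees [HS, Chapters 6, 9, 10].

* The function $\bar\nu_I$ takes values in $\frac1N\mathbb N\cup\{\infty\}$ for some $N$.
* We have $\bar\nu_I(a)\ge n/q$ if and only if $a^q\in\overline{I^n}$. In particular, $I^{\ge n/q}$ commutes with localization.
* In a complete reduced local ring, $\overline{\mathfrak m^n}\subset\mathfrak m^2$ for large $n$.

The graded $k$-algebra
$$G(A)=\bigoplus_i\mathfrak m^{\ge i}/\mathfrak m^{>i}$$
is reduced and has finite-dimensional pieces.

For a graded algebra $H$ over a field $l$, put
$$\rho_i(H)=\dim_l(H_{\rm red})_i,\qquad \gamma_i(H)=\rho_i(H\otimes_l\bar l).$$
Then $\gamma_i(H)\le\rho_i(H)\le\dim H_i$. The number $\gamma_i$ is unchanged by field extension or by killing nilpotents. It does not decrease on passing to a larger graded algebra.

Let $h_d(i)$ be the number of monomials of degree $i$ in $d$ variables. It is zero for $i\notin\mathbb N$.

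For a prime $\mathfrak p$ of a ring $A$, a *$\mathfrak p$-filtration* is a decreasing multiplicative filtration by ideals $(E_i)_{i\in\frac1N\mathbb Z}$ such that
$$E_i=A\ \ (i\le0),\qquad E_1=\mathfrak p,\qquad E_i\subset\mathfrak p^{\ge i}.$$

**Lemma 2.1.** For an $\mathfrak m$-filtration $E$ of a local ring $A$, the kernel of $\operatorname{gr}_E\to G(A)$ is the nilradical.

*Proof.* If $a\in E_i$ and $\bar\nu_{\mathfrak m}(a)>i$, then $a^n\in\mathfrak m^j\subset E_j$ for some $n$ and some $j>ni$. So the class of $a$ is nilpotent. The converse holds because $G(A)$ is reduced. ∎

Apply this to the $\mathfrak m$-adic filtration. It shows that $k[G(A)_1]$ has dimension $d$. So $G(A)_1$ contains $d$ algebraically independent elements, and
$$\gamma_i(G(A))\ge h_d(i)\quad\text{for all }i.\tag{2}$$

**Lemma 2.2.** $\operatorname{sl}(A)=\min\{i:\dim G(A)_i>h_d(i)\}$.

*Proof.* Both sides are at least $1$. For $b>1$ we show that the following are equivalent:

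* (a) $\operatorname{sl}(A)\ge b$;
* (b) $\mathfrak m=(u_1,\dots,u_d)+\mathfrak m^{\ge b}$ for some $u_1,\dots,u_d$;
* (c) $\dim G(A)_i=h_d(i)$ for all $i<b$.

Since the values of $\bar\nu$ are discrete, (a) implies (b).

Assume (b). The classes $U_j$ of the $u_j$ span $G(A)_1$, so they are algebraically independent. Hence $u$ extends to a minimal generating sequence by elements of $\mathfrak m^{\ge b}$, which gives (a). Also, every element of $A$ is congruent modulo $\mathfrak m^{\ge b}$ to a sum $\sum_{|\alpha|<b}c_\alpha u^\alpha$ with each $c_\alpha$ a unit or zero. So $G(A)_i=k[U]_i$ for $i<b$, which gives (c).

Assume (c), and lift a basis $U$ of $G(A)_1$ to $u$. Counting dimensions gives $G(A)_i=k[U]_i$ for $i<b$. Subtracting initial forms finitely many times gives (b). ∎

Since $G(A)=G(\widehat A)=G((\widehat A)_{\rm red})$, these three rings have the same slope. If a complete reduced ring has infinite slope, then (b) and Rees's theorem give $\mathfrak m=(u)+\mathfrak m^2$, so the ring is regular. This proves the first assertion of Theorem A(1).

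Call $A$ *stable* if $s=\operatorname{sl}(A)$ is infinite or $\gamma_s(G(A))>h_d(s)$. If $k$ is perfect, then $A$ is stable. If $s\notin\mathbb Z$, then $A$ is also stable, because $h_d(s)=0$ and $G(A)_s$ contains a non-nilpotent element.

**Lemma 2.3.** Let $E$ be a $\mathfrak p$-filtration of a ring $A$, with $\operatorname{gr}_E$ flat over $A/\mathfrak p$. Let $(B,\mathfrak n,l)$ be a local ring, flat over $A$, such that $B/\mathfrak pB$ is a regular local ring. Lift its regular parameters to $t_1,\dots,t_c\in B$. Put $H=\operatorname{gr}_E\otimes_A l$ and $d=\dim B-c$.

(i) The ideals $E'_i=\sum_\beta t^\beta E_{i-|\beta|}B$ form an $\mathfrak n$-filtration, and $\operatorname{gr}_{E'}=H[T_1,\dots,T_c]$ with $\deg T_j=1$.

(ii) Suppose $\dim H_i=\gamma_i(H)=h_d(i)$ for all $i<s$, where $1\le s\le\infty$. Then $\operatorname{sl}(B)\ge s$. For finite $s$, equality holds if and only if $\rho_s(H)>h_d(s)$. If $\gamma_s(H)>h_d(s)$, then $B$ is stable of slope $s$.

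*Proof.* (i) It is immediate that $E'$ is an $\mathfrak n$-filtration. Let $\mathcal R=\bigoplus_{n\in\mathbb Z}E_{n/N}B\,w^{-n}$. The ring $\mathcal R/w\mathcal R=\operatorname{gr}_E\otimes_AB$ is flat over $B/\mathfrak pB$. Hence $w^N,t_1,\dots,t_c$ is a regular sequence in $\mathcal R$. The extended Rees algebra of $E'$ is therefore
$$\mathcal R[t_1/w^N,\dots,t_c/w^N]=\mathcal R[T]/(w^NT_j-t_j)_j.$$
Reducing modulo $w$ gives the claim.

(ii) By Lemma 2.1, $H_{\rm red}[T]$ embeds in $G(B)$. Since $H[T]$ has no nonzero nilpotents in degrees $<s$, an element of $E'$-order $i<s$ has $\bar\nu_{\mathfrak n}=i$. So the embedding is bijective in degrees $\le s$. Now use
$$\rho_i(H[T])=\sum_j\rho_{i-j}(H)h_c(j),$$
the same formula for $\gamma_i$, and Lemma 2.2. ∎

## 3. Base change: Theorem A(1) and (2)

Let $(A,\mathfrak m,k)\to(B,\mathfrak n,l)$ be flat and local with regular closed fibre. Put $s=\operatorname{sl}(A)$, $d=\dim A$ and $H=G(A)\otimes_kl$. By (2), Lemma 2.3 applies to $E_i=\mathfrak m^{\ge i}$. It gives the following.

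* $\operatorname{sl}(B)\ge s$, with equality if $l/k$ is separable.
* If $A$ is stable, then $B$ is stable of slope $s$.
* If $s<\infty$, then $\operatorname{sl}(B)>s$ exactly when $\rho_s(H)=h_d(s)$.

**Proposition 3.1.** If the closed fibre is geometrically regular and $\operatorname{sl}(B)>s$, then $s\in\mathbb Z$, the field $k$ is imperfect of characteristic $p$, and $\operatorname{sl}(B)\le s+1/p$.

*Proof.* The first two claims hold because $A$ is not stable.

Choose $u_1,\dots,u_d\in\mathfrak m$ whose classes $U_j\in G(A)_1$ are algebraically independent. Choose $y\in\mathfrak m^{\ge s}$ whose class $g\in G(A)_s$ is not in $k[U]$. Since $\rho_s(H)=h_d(s)$, there are $c_\alpha\in B$, for $|\alpha|=s$, such that $g-\sum\bar c_\alpha U^\alpha$ is nilpotent in $H$.

For a large power $q$ of $p$ we get
$$g^q=\sum\bar c_\alpha^{\,q}U^{q\alpha}.$$
All $\bar c_\alpha^{\,q}$ then lie in $k$, because $G(A)\cap l[U]=k[U]$. Now let $q$ be the least power of $p$ for which all $\bar c_\alpha^{\,q}$ lie in $k$. The displayed equation still holds, since the difference of its two sides is a nilpotent element of $G(A)$. Thus $q\ge p$. By minimality, $\bar c_{\alpha_0}^{\,q}\notin k^p$ for some $\alpha_0$.

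Lift $\bar c_\alpha^{\,q}$ to $\lambda_\alpha\in A$, and put $\tau_\alpha=c_\alpha^q-\lambda_\alpha\in\mathfrak n$. Let $B_0=B/\mathfrak mB$. By geometric regularity, $B_0[X]/(X^p-\bar\lambda_{\alpha_0})$ is regular. In $B_0[X]$ we have
$$X^p-\bar\lambda_{\alpha_0}=(X-c_{\alpha_0}^{q/p})^p+\tau_{\alpha_0}.$$
Hence $\tau_{\alpha_0}$ has nonzero class in the cotangent space of $B_0$.

Suppose that $\operatorname{sl}(B)>s+1/q$. The element $y'=y-\sum c_\alpha u^\alpha$ has $\bar\nu_{\mathfrak n}(y')>s$. By Lemma 2.2, $G(B)$ vanishes in non-integer degrees below $\operatorname{sl}(B)$. So $\bar\nu_{\mathfrak n}(y')>s+1/q$.

Put $z=y^q-\sum\lambda_\alpha u^{q\alpha}\in A$. The multinomial theorem gives
$$y'^q=z+px-\sum\tau_\alpha u^{q\alpha}\qquad\text{with }x\in\mathfrak m^{\ge qs}B.\tag{3}$$
Since $p\in\mathfrak m$, it follows that $\bar\nu_{\mathfrak n}(z)\ge qs+1$. The map $G(A)\to H_{\rm red}[T]\subset G(B)$ is injective, so $\bar\nu_{\mathfrak m}(z)\ge qs+1$ as well. Thus $z+px\in\mathfrak m^{\ge qs+1}B$.

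Consider the class of (3) in degree $qs+1$ of $\operatorname{gr}_{E'}=H[T]$. It is nilpotent by Lemma 2.1, because $\bar\nu_{\mathfrak n}(y'^q)>qs+1$. Its coefficient of $T_j$ is
$$-\sum_\alpha\tau_{\alpha j}U^{q\alpha},$$
where $\tau_{\alpha j}\in l$ is the coefficient of $t_j$ in the cotangent class of $\tau_\alpha$ in $B_0$. For some $j$ this is a nonzero element of the polynomial ring $l[U]$, so it is not nilpotent. This is a contradiction. ∎

**Lemma 3.2.** There is a finite extension $k_1/k$ such that every polynomial extension of $A$ with residue field $k_1$ is stable. Every stable polynomial extension of $A$ has slope $\sigma(A)$.

*Proof.* If $A$ is stable, take $k_1=k$. Otherwise choose $k_1$ so that the nilpotents in $G(A)_s\otimes\bar k$ are spanned by elements defined over $k_1$. Then $\rho_s(G(A)\otimes k_1)=h_d(s)$. So any polynomial extension with residue field $k_1$ has slope in $(s,s+1/p]$. This slope is not an integer, so the extension is stable.

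Now let $A_1$ be any stable polynomial extension, and write $k_1$ for its residue field. Let $A\to B$ be as in Theorem A(2). Localize $B\otimes_AA_1$ at a prime lying over both maximal ideals. This gives a polynomial extension $B_1$ of $B$. The map $A_1\to B_1$ is flat. Its closed fibre is a localization of $(B/\mathfrak mB)\otimes_kk_1$, hence regular. Therefore
$$B_1\text{ is stable},\qquad \operatorname{sl}(B)\le\operatorname{sl}(B_1)=\operatorname{sl}(A_1).\tag{4}$$
Letting $B$ range over the polynomial extensions of $A$ gives $\sigma(A)=\operatorname{sl}(A_1)$. ∎

Theorem A(1) follows. For Theorem A(2), apply Lemma 3.2 to $B$ and use (4):
$$\sigma(B)=\operatorname{sl}(B_1)=\sigma(A).$$
If $\operatorname{sl}(B)>\operatorname{sl}(A)$, then $\operatorname{sl}(B)\notin\mathbb Z$ by Proposition 3.1. So $B$ is stable, and $\operatorname{sl}(B)=\sigma(B)=\sigma(A)$. ∎

## 4. Constructibility: Theorem A(3)

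Let $A$ be quasi-excellent and $\mathfrak p$ a prime. By Noetherian induction, it suffices to show that $\sigma$ is constant on a nonempty open subset of $V(\mathfrak p)$.

By Lemma 3.2, some polynomial ring over $A$ has a prime $\mathfrak p_1$ over $\mathfrak p$ whose local ring is stable. The function $\sigma$ is compatible with the projection, by Theorem A(2). By Chevalley's theorem, the image of a nonempty open subset of $V(\mathfrak p_1)$ contains a nonempty open subset of $V(\mathfrak p)$. So we may assume that $A_{\mathfrak p}$ is stable, say of slope $s$ and dimension $d$.

If $s=\infty$, then $A_{\rm red}$ is regular at $\mathfrak p$, hence near $\mathfrak p$, and we are done.

Suppose $s<\infty$. Choose $N$ so that $G(A_{\mathfrak p})$ is graded by $\frac1N\mathbb N$. Let $E$ be the $\mathfrak p$-filtration generated by the ideals $\mathfrak p^{\ge i}$, placed in degree $i$, for $i\in\frac1N\mathbb N$ with $i\le s$. Then $\operatorname{gr}_E$ is a finitely generated $A/\mathfrak p$-algebra. For $\mathfrak q\supset\mathfrak p$, write $H(\mathfrak q)=\operatorname{gr}_E\otimes k(\mathfrak q)$.

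The map $H(\mathfrak p)\to G(A_{\mathfrak p})$ is bijective in degrees $<s$ and surjective in degree $s$. Its kernel is the nilradical. So the following conditions hold for $\mathfrak q=\mathfrak p$:
$$\dim H(\mathfrak q)_i=\gamma_i(H(\mathfrak q))=h_d(i)\quad(i<s),\qquad \gamma_s(H(\mathfrak q))>h_d(s).\tag{5}$$

After inverting an element outside $\mathfrak p$, we may assume that $A/\mathfrak p$ is regular, that $\operatorname{gr}_E$ is flat over $A/\mathfrak p$, and that $\mathfrak p$ is the radical of an ideal with $d$ generators. The last condition gives $\dim A_{\mathfrak q}=d+\dim(A/\mathfrak p)_{\mathfrak q}$.

We may also assume that $\gamma_i(H(\mathfrak q))\ge\gamma_i(H(\mathfrak p))$ for the finitely many degrees $i\le s$. To see this, take $g_1,\dots,g_n\in\operatorname{gr}_E$. They are linearly independent on a reduced geometric fibre $Z$ of $\operatorname{Spec}\operatorname{gr}_E$ exactly when $\det(g_a(z_b))$ is nonzero at some $(z_1,\dots,z_n)\in Z^n$. By Chevalley's theorem, this is a constructible condition on the base.

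Now (5) holds for all $\mathfrak q\in V(\mathfrak p)$. By Lemma 2.3(ii), each $A_{\mathfrak q}$ is stable of slope $s$. This proves constructibility.

Finally, $\operatorname{sl}\in\{\sigma,\lfloor\sigma\rfloor\}$ by Theorem A(1). So $\operatorname{sl}$ takes finitely many values. ∎

## 5. Semicontinuity: Theorem A(4)

We use three classical facts about an excellent equidimensional local ring $(A,\mathfrak m)$ and a prime $\mathfrak p$. Here $\ell$ denotes analytic spread.

* $\operatorname{mult}A_{\mathfrak p}\le\operatorname{mult}A$ [N, (40.1)].
* If equality holds and $A/\mathfrak p$ is regular, then $\ell(\mathfrak p)=\operatorname{ht}\mathfrak p$. This is Dade's criterion; see [L].
* If $\ell(I)<\dim A$, then $\mathfrak m$ is not associated to any $\overline{I^n}$. This is McAdam's theorem; see [HS, §5.4].

Lemma 2.3(i), applied to adic filtrations, recovers two further standard facts. Multiplicity is unchanged by polynomial extensions. It is also generically constant on every irreducible closed subset of an excellent scheme.

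**Lemma 5.1.** If $A$ is as above, $A/\mathfrak p$ is a discrete valuation ring, and $\operatorname{mult}A_{\mathfrak p}=\operatorname{mult}A$, then $\operatorname{sl}(A_{\mathfrak p})\le\operatorname{sl}(A)$.

*Proof.* Put $d=\dim A$. The quoted facts show that each $\overline{\mathfrak p^n}$ is $\mathfrak p$-primary. Hence so is each
$$\mathfrak p^{\ge n/N}=\{a:a^N\in\overline{\mathfrak p^n}\}.$$
Choose $N$ so that $G(A_{\mathfrak p})$ is graded by $\frac1N\mathbb N$, and put $E_i=\mathfrak p^{\ge i}$. Then $\operatorname{gr}_E$ is torsion-free, hence flat, over $A/\mathfrak p$. Its piece of degree $i<\operatorname{sl}(A_{\mathfrak p})$ has rank $h_{d-1}(i)$.

Apply Lemma 2.3(i) with $B=A$. For $b\in\frac1N\mathbb N$ with $b\le\operatorname{sl}(A_{\mathfrak p})$, we get
$$\sum_{i<b}\dim G(A)_i=\operatorname{length}(A/\mathfrak m^{\ge b})\le\operatorname{length}(A/E'_b)=\sum_{i<b}h_d(i).$$
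By (2) and Lemma 2.2, $\operatorname{sl}(A)\ge b$. ∎

The pair $(\operatorname{mult},\sigma)$ is constructible. It remains to show that it does not decrease under specialization. By the first quoted fact and a saturated chain of primes, we need only prove
$$\sigma(A_{\mathfrak p})\le\sigma(A)\quad\text{when }\dim A/\mathfrak p=1\text{ and }\operatorname{mult}A_{\mathfrak p}=\operatorname{mult}A.$$

We normalize the curve inside a polynomial extension, a device familiar from proofs of Bennett's inequality. Let $k_1/k(\mathfrak p)$ be the extension given by Lemma 3.2 for $A_{\mathfrak p}$. The integral closure $V$ of $A/\mathfrak p$ in $k_1$ is finite over $A$. Write $V=A[T_1,\dots,T_n]/\mathfrak p'$. Let $A'$ be the localization of $A[T]$ at a maximal ideal containing $\mathfrak p'$.

Then $A'$ is an excellent equidimensional polynomial extension of $A$, and $A'/\mathfrak p'A'$ is a discrete valuation ring. Also, $A'_{\mathfrak p'}$ is a polynomial extension of $A_{\mathfrak p}$ with residue field $k_1$. The multiplicities of $A'$ and $A'_{\mathfrak p'}$ agree. Lemmas 3.2 and 5.1 give
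$$\sigma(A_{\mathfrak p})=\operatorname{sl}(A'_{\mathfrak p'})\le\operatorname{sl}(A')\le\sigma(A).$$
This completes the proof of Theorem A. ∎

Equidimensionality is necessary. On the union of a plane and a transversal line, the multiplicity is everywhere $1$. But $\sigma$ is $1$ at the intersection point and $\infty$ elsewhere.

## 6. Attaining the polyhedron: Theorem B(1) and (2)

A *polyhedron* will mean a possibly empty set $\operatorname{conv}(\Sigma)+\mathbb R^e_{\ge0}$, where $\Sigma\subset\mathbb R^e_{\ge0}\setminus\{0\}$ is finite. Inside $\mathbb R^e_{\ge0}$, it is an intersection of half-spaces $\{L\ge1\}$, where the linear forms $L$ have positive coefficients.

For such an $L$, let $v_{L,y}$ be the monomial valuation with $v_{L,y}(u^\alpha y^\beta)=L(\alpha)+|\beta|$. Its graded ring is $k[U,Y]$, and
$$\Delta(f;u;y)\subset\{L\ge1\}\iff v_{L,y}(f)\ge m.\tag{6}$$
In particular, any finite monomial expansion of $f$, minimal or not, gives a polyhedron containing $\Delta(f;u;y)$. Also, $\Delta(f;u;y)=\emptyset$ exactly when $f\in(y)^m$.

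For a polyhedron $\Delta$, put $M_\Delta=(u^\alpha:\alpha\in\Delta\cap\mathbb N^e)$.

**Lemma 6.1.** Let $(u,y)$ and $(u,z)$ be regular systems of parameters of a regular local ring. Assume that $F$ is nondegenerate and $\Delta(f;u;y)\subset\Delta$. Then
$$\Delta(f;u;z)\subset\Delta\iff (z)+M_\Delta=(y)+M_\Delta.$$

*Proof.* Suppose the ideals agree and $L\ge1$ on $\Delta$. Then $v_{L,z}(y_j)\ge1$ for all $j$, so $v_{L,z}(f)\ge m$. Now apply (6).

Conversely, suppose $\Delta(f;u;z)\subset\Delta$. By symmetry it suffices to show that $z_j\in(y)+M_\Delta$. Expand each $z_j$ modulo $(y)$. After changing the generators of the ideal $(y)$, which changes no $v_{L,y}$, we have
$$z_j=y_j+\sum_{\alpha\ne0}c_{j\alpha}u^\alpha,$$
where the sums are finite and each coefficient is a unit or zero.

Suppose that some exponent occurring here lies outside $\Delta$. Choose $L$ with $L\ge1$ on $\Delta$ and $L<1$ at that exponent. Increase $L$ slightly so that it takes distinct values on the exponents that occur. Then rescale it so that its minimum on them is $1$, attained at a single $\alpha_0$. Now $L>1$ on $\Delta$.

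We have $v_{L,y}=v_{L,z}$, and $Z=Y+cU^{\alpha_0}$ in the graded ring, with $0\ne c\in k^r$. Since $L>1$ on $\Delta$, the initial form of $f$ equals both $F(Y)$ and $F(Z)$. So $F(Y+cU^{\alpha_0})=F(Y)$, contradicting nondegeneracy. ∎

**Lemma 6.2.** Nondegeneracy is preserved by finite separable field extensions. A form over a regular local ring that is nondegenerate over the residue field is nondegenerate over the fraction field.

*Proof.* Over a Galois extension, the vectors $c$ with $F(Y+cT)=F(Y)$ form a Galois-stable subspace. It descends to the base field. Over a discrete valuation ring, such a nonzero vector can be scaled to be integral with nonzero reduction. The general case follows by induction on the dimension, localizing at and then dividing by one regular parameter. ∎

### Proof of Theorem B(1)

Put $M=M_\Delta$. Rounding coordinates up shows that $I$ is relevant exactly when $M\subset(u_I)$. So, by Lemma 6.1, for relevant $I$ the ideal $(u_I,\hat y)$ does not depend on the choice of $\hat y$ attaining $\Delta$. This proves necessity.

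For sufficiency, apply Artin approximation over the Henselization of $R$ [P] to the finite equation $f=\sum c_{\alpha\beta}u^\alpha\hat y^\beta$. The unknowns are the $c_{\alpha\beta}$ and $\hat y$. We obtain a local essentially étale $R$-algebra $R'$ with residue field $k$, and elements $y$ of $R'$ attaining $\Delta$. This step recovers the Henselian case of [CS]. It remains to descend to $R$.

Put $Q=(y)+MR'$ and $P_I=(u_I,y)R'$. Modulo $(y)$, the ideal $Q$ is monomial in the regular parameters $u$. So its associated primes are among the $P_I$ with $I$ relevant. By hypothesis and faithful flatness, $P_I=\mathfrak p_IR'$, where $\mathfrak p_I=P_I\cap R$.

Let $Q_1,Q_2$ be the two extensions of $Q$ to $R''=R'\otimes_RR'$. Let $y^{(1)},y^{(2)}$ be the two images of $y$. We claim that $Q_1=Q_2$.

Let $\mathfrak P$ be an associated prime of $Q_1$. By flatness it lies over some relevant $P_I$ in the first factor. The ring $S=R''_{\mathfrak P}$ is essentially étale over $R_{\mathfrak p_I}$. Its maximal ideal is therefore
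$$\mathfrak p_IS=(u_I,y^{(1)})=(u_I,y^{(2)}),$$
and both lists are regular systems of parameters. If $I=\emptyset$, then $M=0$, and this already gives $Q_1S=Q_2S$.

Otherwise, let $\Delta_I$ be the projection of $\Delta$ to $\mathbb R^I$. It does not contain $0$. The $u_i$ with $i\notin I$ are units in $S$. Hence
$$MS=M_{\Delta_I}S,\qquad \Delta(f;u_I;y^{(j)})\subset\Delta_I\quad(j=1,2).$$
Since $I$ is relevant, $f\in(u_I)+(y)^m$. So $f$ defines a form of degree $m$ over $R'/P_I$ that reduces to $F$. By Lemma 6.2, this form is nondegenerate over the residue field of $S$. Lemma 6.1 now gives $Q_1S=Q_2S$.

This holds at every associated prime of $Q_1$, so $Q_2\subset Q_1$. The claim follows by symmetry.

By faithfully flat descent, $Q=Q_0R'$ for an ideal $Q_0\subset R$. Since $Q_0+(u)$ is the maximal ideal, we can choose $z_1,\dots,z_r\in Q_0$ so that $(u,z)$ is a regular system of parameters. Modulo $MR'$, the vector $z$ is a matrix multiple of $y$. This matrix is invertible, because $M\subset(u)$. So $(z)+MR'=Q$, and $z$ attains $\Delta$ by Lemma 6.1. ∎

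### Proof of Theorem B(2)

Construct $R'$ and $y$ as above, and fix a relevant $I$. We must show that $P_I$ is extended from $R$. Dividing by $(u_I)$, we may assume that $f\in P^m$, where $P=(y)R'$.

Put $\mathfrak p=P\cap R$. The ideal $\mathfrak pR'$ is radical, and $P$ is one of its minimal primes. Suppose it has another minimal prime $P_2$. Both $R'_P$ and $R'_{P_2}$ are essentially étale over $R_{\mathfrak p}$. So $f$ has order $m$ at $P_2$.

Blow up $P$. Since $P\not\subset P_2$, the point $P_2$ lifts to the blow-up. By properness, its lift specializes to a point $w$ of the closed fibre $\mathbb P^{r-1}_k$. In a chart containing $w$, the function $f/y_j^m$ has order $m$ at the lift of $P_2$. Order does not decrease under specialization in a regular scheme, so this function has order at least $m$ at $w$.

Its restriction to the closed fibre is $F/Y_j^m$. Thus $w$ is a point of multiplicity $m$ of $\{F=0\}$, contrary to the hypothesis. Hence $P=\mathfrak pR'$, and part (1) applies.

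For the last assertion we use the Hironaka–Mizutani theorem ([H2], [Mi]; see [CJS, Theorem 3.14]). For a point $x$ of a hypersurface $X$, it says the following. If the residue characteristic is $0$ or at least $\frac12\dim X+1$, then every point over $x$ of unchanged multiplicity in the blow-up of $x$ lies in the projectivized directrix.

Apply this at the vertex of the cone $\{F=0\}\subset\mathbb A^r_k$. The cone has dimension $r-1$ and trivial directrix. So there is no point of multiplicity $m$ when $\operatorname{char}k=0$ or $r<2p$. ∎

## 7. Counterexamples: Theorem B(3)

Cossart and Schober observed, using Hironaka's quadric, that the top multiplicity locus can be the union of a line and a singular curve [CS, Example 4.5]. We arrange for two such curves to be the formal branches of a single irreducible algebraic curve.

Let $\xi\in\mathbb P^{r-1}_k$ be a point of multiplicity $m$. By specialization we may take it to be closed. Let $k'$ be its residue field and $\mathfrak h\subset k[Y]$ its homogeneous prime ideal. Then $F\in\mathfrak h^mk[Y]_{\mathfrak h}$.

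A form with a rational point of multiplicity $m$ is degenerate. So $k'/k$ is inseparable by Lemma 6.2, and $k$ is infinite. Also $m\ge2$, since a nondegenerate linear form has $r=1$ and no projective zeros.

**Step 1: the formal curve.** In $\Lambda=k[[x,Y]]$, consider the primes $P=(Y)$ and $P_2=(x,\mathfrak h)$. Put $C=\Lambda/(P\cap P_2)$.

Choose homogeneous coordinates $\xi_j\in k'$ of $\xi$, one of them equal to $1$. The substitution $Y_j\mapsto\xi_jt$ embeds $\Lambda/P_2$ in $k'[[t]]$. Its image contains $t^Nk'[[t]]$ for some $N\ge2$, because the $\xi_j$ generate $k'$. Since $P+P_2$ is maximal, we get
$$\mathfrak c:=x^Nk[[x]]\times t^Nk'[[t]]\ \subset\ C\ \subset\ \widetilde C:=k[[x]]\times k'[[t]].$$

**Step 2: an integral algebraic curve with completion $C$.** Embed the finite $k$-scheme $\Gamma=\operatorname{Spec}\widetilde C/\mathfrak c$ in some $\mathbb A^n_k$, with $n\ge2$. The polynomials vanishing on $\Gamma$, up to a sufficiently large degree, generate its ideal and define an immersion of $\mathbb A^n\setminus\Gamma$.

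Choose $n-1$ general such polynomials. Their zero scheme is an irreducible curve away from $\Gamma$, by Bertini's irreducibility theorem over infinite fields [J, §6]. It is a regular curve at both points of $\Gamma$, because $\Gamma$ has embedding dimension one at each. So there is an integral regular affine $k$-curve $\operatorname{Spec}O$ with a surjection of $k$-algebras $O\to\widetilde C/\mathfrak c$.

Let $\widehat O$ be the completion of $O$ along $\Gamma$. Every field is formally smooth over its prime field. We can therefore lift the coefficient fields $k,k'$ and the elements $x,t$ from $\widetilde C/\mathfrak c$ to $\widehat O$. This gives a ring isomorphism $\widehat O\cong\widetilde C$ compatible with the maps to $\widetilde C/\mathfrak c$. It need not be $k$-linear.

Let $D_0\subset O$ be the preimage of $C/\mathfrak c$. It is a $k$-subalgebra of finite codimension. So $O$ is finite over $D_0$, and $D_0$ is a finitely generated domain by the Artin–Tate lemma. Let $D$ be its local ring at the rational point below $\Gamma$. Completing the exact sequence
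$$0\to D_0\to O\to\widetilde C/C\to0$$
at this point gives $\widehat D\cong C$. This isomorphism induces the identity on the residue field $k$.

**Step 3: the ambient ring.** The embedding dimension of $D$ is at most $r+1$. So $D=R/\mathfrak p$, where $(R,\mathfrak m)$ is the local ring of a smooth $k$-variety of dimension $r+1$ at a rational point and $\mathfrak p$ is prime.

Lift the coefficient field of $C\cong\widehat D$ to $\widehat R$. Lift the images of $x,Y$ to a regular system of parameters. This identifies $\widehat R$ with $\Lambda$ in such a way that
$$\mathfrak p\widehat R=P\cap P_2.$$
By flatness $P\cap R=\mathfrak p$. Hence $P$ is not extended from $R$.

**Step 4: the hypersurface.** Flatness also gives the following equality of symbolic powers:
$$\mathfrak p^{(m)}\widehat R=P^{(m)}\cap P_2^{(m)}.$$
The right side contains $F(Y)$. So there is $f\in\mathfrak p^{(m)}$ with $f\equiv F(Y)$ modulo $\mathfrak m^{m+1}\widehat R$. Choose $u_1\in R$ with $u_1\equiv x$ modulo $\mathfrak m^2\widehat R$.

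Since $f\in P^{(m)}=(Y)^m$, we have $\Delta(f;u_1)=\Delta(f;u_1;Y)=\emptyset$. The empty set $I$ is relevant, and $P$ is not extended from $R$. By Theorem B(1), the polyhedron is not attained in $R$. This settles the case $e=1$.

**Step 5: larger $e$.** Adjoin variables $u_2,\dots,u_e$ and localize at the origin. Consider $f$ and $g=f+u_2^{m+1}$. Their characteristic polyhedra both miss the first coordinate axis. If parameters $z$ in this ring attained either polyhedron, then reduction modulo $(u_2,\dots,u_e)$ would give $f\in(\bar z)^m$ in $R$. This contradicts Step 4.

The polyhedron of $f$ is empty. Suppose that of $g$ were empty too, so that $g\in(z)^m$ for some formal parameters $z$. Lemma 6.1, applied with $\Delta=\Delta(g;u;Y)$, gives $(Y)\subset(z,u_2^2)$. Modulo $(z)$ we would then have $u_2^{m+1}\in(u_2^{2m})$. This is false for $m\ge2$. ∎

## 8. Explicit forms: Theorem B(4) and sharpness of $1/p$

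We use forms of the type introduced by Hironaka [H2] and Mizutani [Mi]. Let $n\in\{2,3\}$, $k=\mathbb F_p(\lambda_1,\dots,\lambda_n)$ and $\epsilon=(p-1,1,\dots,1)\in\mathbb N^n$. Put
$$F_n=\sum_{0\le\alpha\le\epsilon}\lambda^\alpha Y_\alpha^p.$$
This form has $2^{n-1}p$ variables. It is nondegenerate, because its coefficients are linearly independent over $k^p$.

Put $\phi_\alpha(a)=\binom{\epsilon}{\alpha}(-a)^{\epsilon-\alpha}$ and $t_j=\lambda_j-a_j^p$. The binomial theorem gives
$$t^\epsilon=\sum_\alpha\lambda^\alpha\phi_\alpha(a)^p.$$
Let $\mathbf e_j$ be the unit vectors. On the chart $Y_\epsilon=1$, use as coordinates $a_j=-Y_{\epsilon-\mathbf e_j}/\epsilon_j$, together with $W_\alpha=Y_\alpha-\phi_\alpha(a)$ for the remaining indices $\alpha$. Then $(t,W)$ is a regular system of parameters at a closed point $\xi$, and
$$F_n=t^\epsilon+\sum\lambda^\alpha W_\alpha^p.$$

**The case $n=2$.** Here $|\epsilon|=p$. So $\xi$ has multiplicity $p$, and $r=2p$. This proves Theorem B(4). ∎

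**The case $n=3$.** Here $|\epsilon|=p+1$. Hence $F_3\equiv Z^p$ modulo $(t,W)^{p+1}$, where $Z=\sum a^\alpha W_\alpha$ is a regular parameter. So the hypersurface has multiplicity $p$ and slope at least $1+1/p$ at $\xi$.

Let $A$ be the local ring of the affine cone $\{F_3=0\}$ at its vertex, and let $\mathfrak p$ be the prime corresponding to $\xi$. The form $F_3$ is irreducible, so $\operatorname{sl}(A)=1$ by Lemmas 2.1 and 2.2. The ring $A_{\mathfrak p}$ is flat over the local ring of the hypersurface at $\xi$, and the closed fibre is a field. So $A_{\mathfrak p}$ has multiplicity $p$ and slope at least $1+1/p$. Together with (1), this gives
$$\operatorname{mult}A_{\mathfrak p}=\operatorname{mult}A,\qquad \operatorname{sl}(A_{\mathfrak p})=\sigma(A)=\operatorname{sl}(A)+\frac1p.$$
Thus the uncorrected slope can decrease under equimultiple specialization, and the constant $1/p$ in Theorem A and in (1) is optimal.
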